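\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
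\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Strongly polystable log Calabi-Yau varieties]
{Strongly polystable log Calabi-Yau varieties with nef boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Odaka introduced three polystability notions for open Calabi-Yau varieties and verified the strongest one on several classes of examples. We prove that a dlt log Calabi-Yau pair with nef reduced boundary is strongly open K-polystable, for every polarization, if it is plt or if its boundary has numerical dimension one. When the boundary is big, we prove that the weakest notion and the vanishing of the Futaki character already imply the strongest. In all the remaining numerical dimensions we give counterexamples to this implication.

We also prove the algebraic part of Odaka's Cheeger-Gromoll conjecture for Cartier boundaries, and show that it fails without this assumption.
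\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Tian and Yau \cite{TY} constructed complete Ricci-flat K\"ahler metrics on the complement of a smooth anticanonical divisor $D$ in a Fano manifold $X$. Donaldson \cite{Don} proposed to view them as limits of cone metrics whose angle $2\pi\beta$ tends to $0$, and this was confirmed in \cite{BG}. To extend the picture to singular $D$ and to an arbitrary polarization $L$, Odaka \cite{Oda} introduced three conditions. For reduced $D$ they are roughly as follows (see Definition~\ref{def}).

\begin{itemize}
\item {\it Weak open K-polystability} asks that every degeneration with klt central fiber and vanishing log Donaldson-Futaki invariant be a product.
\item {\it Open K-polystability} asks further that $D$ be nef and that, for small $\beta$, the pair $((X,(1-\beta)D),L+\frac{c}{\beta}D)$ be polystable with respect to degenerations with klt central fiber.
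\item {\it Strong open K-polystability} asks the latter for all test configurations.
\end{itemize}

His main theorem \cite[Theorem 3.1]{Oda} tests these on examples. It gives the weak condition for plt pairs whose boundary is canonical with trivial different. It gives the strong condition for such pairs when $X$ is $\Q$-Fano with $L=-K_X$ or is a semi-Fano manifold, for semi-abelian varieties, and, for some polarization, for rational elliptic surfaces with a fiber of type $I_b$. It also treats ruled pairs with two ends, where open K-polystability is determined when the base is an elliptic curve. The general case with two ends is left as \cite[Conjecture 3.6]{Oda}.

Most related work concerns anticanonical polarizations, for which degenerations with klt central fiber suffice by \cite{LX}. For such polarizations, small angles are studied in \cite{Ber, OS}, and the degenerations given by log canonical places in \cite{ABB, Pen, Liu}. For polarizations close to a nef anticanonical class, the closest results are those of Hattori \cite{Hat} on Calabi-Yau fibrations over curves and of Boucksom-Jonsson-Trusiani \cite{BJT} on resolutions of Fano type. Both keep the boundary fixed. In Odaka's setting the angle and the polarization degenerate together, and $D$ need not be semiample.

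\subsection{Main results}

We replace the list of examples by general statements, which hold for every polarization.

\begin{Thm}[The log smooth case of Theorem~\ref{main}]\label{intro}
Let $X$ be a smooth projective variety of dimension $n\ge2$, let $0\ne D\in|-K_X|$ be a simple normal crossing divisor, and let $L$ be any ample divisor. Suppose that $D$ is nef, of numerical dimension $\nu$.
\begin{enumerate}
\item If $D$ is smooth, or if $\nu=1$, then $((X,D),L)$ is strongly open K-polystable.
\item If $\nu=n$, then strong open K-polystability and open K-polystability are equivalent. They hold if and only if, for all $t\gg0$, $((X,D),L+tD)$ is weakly open K-polystable and the Futaki character of $(X,L+tD)$ vanishes on the maximal torus of ${\rm Aut}(X,D)$.
\item If $D$ is disconnected, then $X\simeq\PP_Z(\OO\oplus N)$ with $K_Z\sim0$ and $N\equiv0$, and $D$ is the union of the two natural sections.
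\end{enumerate}
\end{Thm}

Theorem~\ref{main} treats dlt pairs. One would most like the equivalence in (2) for all $\nu$. We show that, among dlt pairs, it holds exactly for $\nu\in\{1,n\}$: for every $2\le\nu\le n-1$ there is an open K-polystable pair which is not strongly open K-polystable.

Both the positive results and the counterexamples come from one criterion, Theorem~\ref{crit}, which is valid for every $\nu$. For a log canonical place $w$, let $\sigma_\infty(w)$ be the limit, as $\epsilon\to0$, of its expected vanishing order on $D+\epsilon L$. If $\sigma_\infty(w)<w(D)$ for all $w$ not induced by a torus action, then the Futaki character is the only obstruction to K-polystability at small angles. If $\sigma_\infty(w)>w(D)$ for one $w$, then the pair is K-unstable. The main new tool is Proposition~\ref{key}, an estimate of twisted energies near an arbitrary nef class.

The criterion does not decide the case of equality. For $2\le\nu\le n-1$ we only reduce that case to test configurations built from log canonical places. All our results are algebraic, and we make no claim on the existence of metrics.

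\section{The stability conditions}

\subsection{Definitions}

Throughout, $X$ is a normal complex projective variety of dimension $n\ge2$, $(X,D)$ is a dlt pair with $K_X+D\sim_\Q0$, and $L$ is an ample $\Q$-divisor. We write
$$S=\lfloor D\rfloor,\qquad B=\{D\},\qquad X^o=X\setminus S,$$
and assume, as in \cite{Oda}, that $S\neq0$ and that $S$ and $B$ are $\Q$-Cartier. The log discrepancies of $(X,D)$ and $(X,B)$ are denoted by $A(v)$ and $A_B(v)=A(v)+v(S)$. The parameters $\beta,t,\epsilon$ are rational. Test configurations are normal and ample.

Let $\T$ be the largest connected linear subgroup of ${\rm Aut}(X,D)$. It is a torus (cf.\ \cite{Hu}, \cite[Theorem 6.5]{ABB}). Indeed, a $\G_a$-action is birationally the translation on some $\A^1\times Z$. It would preserve the pluricanonical form defining $D$, so $\{\infty\}\times Z$ would have log discrepancy $-1$. We put $\Lambda={\rm Hom}(\G_m,\T)$.

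\begin{Def}[{cf.\ \cite[Definitions 2.3, 2.11, 2.13]{Oda}}]\label{def}
\
\begin{enumerate}
\item A test configuration $\X$ is of {\it plt type} if $(\X,\mathcal B+\X_0)$ is plt, where $\mathcal B$ is the closure of $B\times\G_m$.
\item $((X,D),L)$ is {\it weakly open K-polystable} if its only plt type test configurations with $\DF=0$ are products.
\item Let $S$ be nef. Then $((X,D),L)$ is {\it open K-polystable} (resp.\ {\it strongly open K-polystable}) if the following two conditions hold.
\begin{itemize}
\item $((X,D),L+tS)$ is weakly open K-polystable for all $t\gg0$.
\item For some $c>0$ and all small $\beta>0$, every plt type test configuration (resp.\ every test configuration) of $((X,D-\beta S),L+\frac c\beta S)$ has $\DF\ge0$, with equality only for products.
\end{itemize}
\item Let $S$ be nef. Then $((X,D),L)$ is {\it balanced} if the Futaki character of $((X,B),L+tS)$ vanishes on $\Lambda$ for all $t\ge0$.
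\end{enumerate}
\end{Def}

\begin{Rem}\label{conv}
In \cite{Oda} a triple as in (3) is also called a (strongly) stabilizing compactification, and $(X^o,L|_{X^o})$ is (strongly) open K-polystable when it has one. We have made two conventions explicit. First, we include $\mathcal B$ in (1), which changes nothing when $D$ is reduced. Second, we impose the weak condition in (3) for large $t$, because it depends on $t$ (Example~\ref{res}). Our positive results are uniform in large $t$ and small $\beta$. So, after replacing $L$ by some $L+t_0S$, which does not change $L|_{X^o}$, they also give the weak condition at $L$ itself.
\end{Rem}

\subsection{Test configurations and valuations}

We use the formalism of \cite[\S\S5--7]{BHJ}. Let $M$ be an ample $\Q$-divisor, $V=M^n$, and $R_m=H^0(X,mM)$ for sufficiently divisible $m$. Divisorial valuations may be rescaled by rational numbers and include the trivial valuation $0$.

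We compactify a test configuration $(\X,\LL)$ of $(X,M)$ over $\PP^1$ and compute on normal models dominating both $\X$ and $X\times\PP^1$, omitting pullbacks. If $\sum b_iF_i$ is the central fiber of such a model and $v_i=b_i^{-1}\ord_{F_i}|_{\C(X)}$, the formula $\LL=M+\sum b_i\varphi(v_i)F_i$ defines a function $\varphi$ on divisorial valuations. It determines the test configuration, which we also call $\varphi$. For a $\Q$-Cartier divisor $H$ on $X$ put
\begin{gather*}
\mu_\varphi=\frac1V\sum_i b_i(F_i\cdot\LL^n)\,\delta_{v_i},\qquad
E(\varphi)=\frac{\LL^{n+1}}{(n+1)V},\\
\kappa_H=\frac{nH\cdot M^{n-1}}V,\qquad
J_H(\varphi)=\frac{H\cdot\LL^n}V-\kappa_HE(\varphi).
\end{gather*}
Then $\mu_\varphi$ is a probability measure and $J_M(\varphi)=E(\varphi)-\int\varphi\,d\mu_\varphi$.

The filtration of $\varphi$ is given, for $0\ne f\in R_m$, by a function $\chi$ with
\begin{equation}\label{chi}
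\chi(f)=\min_v\,(v(f)+m\varphi(v)),\qquad
\varphi(w)=\max_{m,f}\frac{\chi(f)-w(f)}m.
\end{equation}
The minimum may be taken over all divisorial $v$, or over ${\rm Supp}\,\mu_\varphi$, where it is irredundant. The mean of the jumping numbers of $\chi/m$ on $R_m$ tends to $E(\varphi)$. We also use Zariski's lemma: the square of a vertical $\Q$-Cartier divisor has nonpositive intersection with any $n-1$ relatively nef classes. It implies
\begin{equation}\label{conc}
E(\varphi')-E(\varphi)\le\int(\varphi'-\varphi)\,d\mu_\varphi .
\end{equation}
Since $K_X+D-\beta S\equiv-\beta S$, the Donaldson-Futaki invariant for the boundary $D-\beta S$ satisfies
\begin{equation}\label{DF}
\begin{gathered}
\DF_\beta(\varphi)\ge\int A\,d\mu_\varphi+\beta\,\FF(\varphi),\\
\text{where}\quad\FF(\varphi):=\int v(S)\,d\mu_\varphi(v)-J_S(\varphi).
\end{gathered}
\end{equation}
Equality holds if and only if $\X_0$ is reduced. Both terms on the right are homogeneous under normalized base change.

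Let $\sigma_M(v)$ and $\tau_M(v)$ be the limits of the mean and of the maximum of the jumping numbers of $v/m$ on $R_m$. We have $\sigma_M\le\frac n{n+1}\tau_M$ on valuations of finite log discrepancy (\cite{Fuj}, \cite[Chapter 3]{XuB}). For divisorial $v\ne0$,
$$\sigma_M(v)=\frac1V\int_0^\infty\vol(M-xv)\,dx,$$
and the limit distribution of the jumping numbers is a linear projection onto $[0,\tau_M(v)]$ of the uniform measure on an Okounkov body \cite{LM}. Shrinking the body towards a point over either endpoint shows that, for $0<\rho\le1$,
\begin{equation}\label{quant}
[0,\rho\tau_M(v)]\ \text{ and }\ [(1-\rho)\tau_M(v),\tau_M(v)]\ \text{ have mass at least }\rho^n.
\end{equation}

A plt type test configuration has $\mu_\varphi=\delta_v$ for a $\Z$-valued $v$, which determines it up to translation, and $\DF_0(\varphi)=A(v)$. To exclude such test configurations we use
$$\Phi_{v,w}(M)=\sup\{v(G)-w(G)\mid 0\le G\sim_\Q M\}.$$
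This is concave in $M$, and $\Phi_{v,0}(M)=\tau_M(v)$. The next lemma is a polarized counterpart of the maximality of special valuations proved by Liu \cite[Theorem 1.3]{Liu}.

\begin{Lem}\label{slope}
Let $v$ be the valuation of a plt type test configuration of $(X,M)$, and let $w\ne v$ be divisorial. Then $u\mapsto\Phi_{v,w}(M+uS)$ is affine near $u=0$, with slope strictly greater than $A_B(v)-A_B(w)$.
\end{Lem}

\begin{proof}
For small $|u|$, the class $\LL-u(K_{\X/\PP^1}+\mathcal B)$ makes $\X$ a test configuration $\varphi_u$ of $(X,M+uS)$. By \eqref{chi}, $\Phi_{v,w}(M+uS)=\varphi_u(w)-\varphi_u(v)$. Let $a(w)$ be the log discrepancy, for $(\X,\mathcal B+\X_0)$, of the valuation $b_i^{-1}\ord_{F_i}$ which restricts to $w$. Comparing the log canonical divisors of $\X$ and $X\times\PP^1$ gives
$$\varphi_u(w)=\varphi(w)+u\,(a(w)-A_B(w)).$$
Finally $a(v)=0$, and $a(w)>0$ by the plt condition.
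\end{proof}

\subsection{The skeleton}

Fix a log resolution $Y\to X$ of $(X,D)$ whose exceptional divisors have $A>0$, and let $S_Y$ be the strict transform of $S$. The {\it skeleton} $\Sk$ is the cone complex of valuations which are monomial along $S_Y$. Its rational points are the divisorial valuations with $A=0$. For $w\in\Sk$ the number $w(S)$ is the sum of the weights, so $\{w(S)=1\}$ is compact. Let $d$ be the length metric given by the $\ell^1$-norms on the cones. Let $r$ be the retraction onto $\Sk$ (see \cite{JM}), so that $r(v)$ has the same values as $v$ on the components of $S_Y$.

All points of $\Sk$ are $\T$-invariant. Each $\xi\in\Lambda_\R$ defines a valuation $\wt_\xi$, with value $\langle\alpha,\xi\rangle$ on eigenfunctions of weight $\alpha$. For $\xi\in\Lambda$ it is the valuation of a product test configuration. Hence $A(\wt_\xi)\ge0$ is a Futaki character, and so vanishes. By continuity,
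$$\ft:=\{\wt_\xi\mid\xi\in\Lambda_\R\}\subset\Sk.$$
Choose rational eigenfunctions $f_j$ whose weights form a basis of the character lattice, and use this basis as coordinates on $\Lambda_\R$. Then $\pi(w)=(w(f_j))_j$ defines a continuous homogeneous map $\pi\colon\Sk\to\Lambda_\R$ with $\pi(\wt_\xi)=\xi$. In particular $\ft$ is closed.

Fix a very ample divisor $H_Y$ on $Y$ and put $\deg G=G\cdot H_Y^{n-1}$. The following estimates are of Izumi type; compare \cite{BFJ} for the second.

\begin{Lem}\label{izumi}
There is a constant $C$ such that, for all effective $\Q$-divisors $G$ on $Y$, all divisorial $v$ and all $w,w'\in\Sk$,
\begin{gather*}
0\le v(G)-r(v)(G)\le C\deg G\cdot A(v),\\
|w(G)-w'(G)|\le C\deg G\cdot d(w,w').
\end{gather*}
\end{Lem}

\begin{proof}
The inequality $r(v)(G)\le v(G)$ is standard. Put $A'=A_{Y,S_Y}$. Away from $S_Y$, the coefficients of the crepant boundary on $Y$ are at most $1-c$ for some $0<c\le1$, so $cA'\le A$.

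Cover $Y$ by finitely many open sets $U$ with \'etale coordinates $x_1,\dots,x_n$ such that $S_Y\cap U=\{x_1\cdots x_k=0\}$. We may assume that $G$ is integral. Let $f\in\C[x_1,\dots,x_n]$ define the sum of the closures of the images of the components of $G|_U$, with their multiplicities. Then $G\le\dv f$ on $U$, and $e:=\deg f\le C\deg G$ by B\'ezout's theorem.

Let $v$ be centered in $U$. The difference $v-r(v)$ is additive and nonnegative on effective divisors, so it suffices to bound it on $f$. Let $\partial$ be one of the fields $x_i\partial_i$ $(i\le k)$ or $\partial_i$ $(i>k)$, and let
$$\omega=d\log x_1\wedge\dots\wedge d\log x_k\wedge dx_{k+1}\wedge\dots\wedge dx_n.$$
For a function $h\neq0$, the form $(\partial h/h)\,\omega$ is obtained by replacing one factor of $\omega$ by $d\log h$. So it has at most a simple pole along $v$, which means that $v(\partial h)\ge v(h)-A'(v)$.

Suppose that $x^\alpha=x_1^{\alpha_1}\cdots x_k^{\alpha_k}$ occurs in $f$ with a nonzero coefficient in $\C[x_{k+1},\dots,x_n]$. Apply to $f$ the operators $x_i\partial_i-j$ for $i\le k$, $0\le j\le e$, $j\ne\alpha_i$, and then at most $e$ suitable $\partial_i$ with $i>k$. The result is a nonzero constant times $x^\alpha$. Hence $v(x^\alpha)\ge v(f)-(n+1)eA'(v)$. As $r(v)(f)=\min_\alpha v(x^\alpha)$, the first estimate follows.

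If $w\le w'$ coordinatewise in one cone, then $w'-w$ is also additive and nonnegative on effective divisors. In a chart meeting the corresponding stratum, its value on $f$ is at most $e\,d(w,w')$. This gives the second estimate.
\end{proof}

We call $\varphi$ {\it skeletal} if $\mu_\varphi$ is supported on $\Sk$. For Fano varieties the next lemma is contained in \cite[Proposition 4.9]{ABB}.

\begin{Lem}\label{fg}
Let $S$ be nef. For rational points $w_1,\dots,w_k\in\Sk$ and $a_i\in\Q$, there is a test configuration $\varphi$ of $(X,M)$ with $\chi(f)=\min_i(w_i(f)+ma_i)$ on $R_m$. The measure $\mu_\varphi$ is supported on $\{w_1,\dots,w_k\}$.
\end{Lem}

\begin{proof}
For small $\gamma>0$, the divisors $E_i$ defining the nontrivial $w_i$ have log discrepancy less than $1$ for the klt pair $(X,D-\gamma S)$. By \cite[Corollary 1.4.3]{BCHM} there is a $\Q$-factorial crepant model $(Z,\Delta)$ of this pair which extracts exactly the exceptional ones. Given rational $x_i\ge0$, take $0<\gamma'\ll1$ and a general effective $\Gamma\sim_\Q\gamma S+\gamma'M$. Then $\Delta+\Gamma-\gamma'\sum x_iE_i$ is a big klt boundary with adjoint divisor $\gamma'(M-\sum x_iE_i)$. So the multigraded section ring of finitely many such divisors is finitely generated by \cite[Corollary 1.1.9]{BCHM}.

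The condition $\chi\ge\lambda$ on $R_m$ is given by such a divisor, which depends piecewise linearly on $(m,\lambda)$. Thus the Rees algebra of $\chi$ is finitely generated. It is integrally closed, so it defines $\varphi$.

Let $v\in{\rm Supp}\,\mu_\varphi$, and choose $f$ for which $v$ alone attains the minimum in \eqref{chi}. Evaluate $\chi(f^jf')$ for $j\gg0$. This shows that the valuation $f'\mapsto v(f')+m\varphi(v)$ of the section ring is the minimum of some of the valuations $f'\mapsto w_i(f')+ma_i$. By multiplicativity it is one of them.
\end{proof}

\section{Small angles and degenerating polarizations}

In this section $S$ is nef, of numerical dimension $\nu\ge1$. We rescale $L+tS$ to
$$M=S+H,\qquad H=\epsilon L,\qquad\epsilon=1/t\le1.$$
Constants $c,C>0$ are independent of $\epsilon$, $\beta$ and the test configuration. Note that $V$ is a polynomial in $\epsilon$ with nonnegative coefficients, whose lowest term has degree $n-\nu$. Hence
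$$\eta:=\kappa_H-(n-\nu)\quad\text{satisfies}\quad0<\eta\le C\epsilon.$$

\subsection{An estimate near a nef class}

\begin{Lem}\label{mono}
Let $Z$ be a smooth projective variety of dimension $e$, and let $L$ be the pullback of an ample $\Q$-divisor under a surjection onto a variety of dimension greater than $k$. Let $N$ be a nef $\Q$-divisor with $N^{e-k}\cdot L^k>0$ and, if $k\ge1$, with $N^{e-k+1}\cdot L^{k-1}=0$. Then, for every effective $\Q$-divisor $G$, the function $\epsilon^{-k}\vol(N+\epsilon L-G)$ is nondecreasing in $\epsilon>0$.
\end{Lem}

\begin{proof}
We may assume that $k\ge1$, that $L$ is free and that $N+\epsilon L-G$ is big. Take general $L_1,\dots,L_k\in|L|$. Complete the smooth irreducible subvarieties $Z_i=L_1\cap\dots\cap L_i$ to an admissible flag, and take $L_0\in|L|$ missing its last point. The valuation vector of $L_i$ is the $i$-th unit vector, and that of $L_0$ is zero.

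Let $0\le\Gamma\sim_\Q N+\epsilon L-G$ have valuation vector $x$, and let $x'\ge x$ be that of $\Gamma+G$. The restriction of $N+(\epsilon-\sum_{i\le k}x'_i)L$ to $Z_{k-1}$ is effective. Intersecting it with $N^{e-k}$ gives $\sum_{i\le k}x_i\le\epsilon$. So, for rational $u>0$, the divisor
$$\Gamma+u\sum_{i\le k}x_iL_i+u\Bigl(\epsilon-\sum_{i\le k}x_i\Bigr)L_0\ \sim_\Q\ N+(1+u)\epsilon L-G$$
is effective. Its valuation vector is $x$ with the first $k$ entries multiplied by $1+u$. Okounkov bodies compute volumes \cite[Theorem A]{LM}, so the volume grows at least by the factor $(1+u)^k$.
\end{proof}

Taking $N=S$ and $k=n-\nu$ on a resolution of $X$, we see that
$$\sigma_\infty(w):=\lim_{\epsilon\to0}\sigma_{S+\epsilon L}(w)$$
exists for divisorial $w$. By Lemma~\ref{izumi}, $\sigma_M$ and $\tau_M$ are $C$-Lipschitz on $\Sk$. Hence the limit exists on all of $\Sk$, uniformly on $\{w(S)=1\}$, and $\tau_M(w)\le Cw(S)$ there.

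\begin{Prop}\label{key}
Suppose $\eta\le1$ and put $\theta=(n+1)\eta^{1/(n+1)}$. Then every test configuration $\varphi$ of $(X,M)$ satisfies
$$J_S(\varphi)\le J_M(\varphi)+\theta\int\tau_M\,d\mu_\varphi.$$
\end{Prop}

\begin{proof}
We must bound $J_H=J_M-J_S$ from below. Write $\mu=\mu_\varphi$ and $I=\int\tau_M\,d\mu$. By \eqref{chi}, $\varphi(0)-\tau_M\le\varphi\le\varphi(0)$.

\smallskip
{\bf Step 1.} We show that, for rational $\lambda\le\varphi(0)$,
\begin{equation}\label{cut}
J_H(\varphi)\ge-\eta\,(\varphi(0)-\lambda)-n\int(\lambda-\varphi)_+\,d\mu.
\end{equation}
By translation assume $\lambda=0$. On a high enough model, $\LL=M+P-Q$ with effective vertical $\Q$-Cartier divisors $P,Q$ of disjoint supports. The class $M+P$ is nef: it agrees with $\LL$ on curves in ${\rm Supp}\,P$, and $P$ is nonnegative on all other curves. By disjointness,
\begin{multline*}
VJ_H(\varphi)=\Bigl(H\cdot(M+P)^n-\kappa_H\frac{(M+P)^{n+1}}{n+1}\Bigr)\\
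+\Bigl(H\cdot(M-Q)^n-\kappa_H\frac{(M-Q)^{n+1}}{n+1}\Bigr).
\end{multline*}

For the first term, note that $P\le\varphi(0)\X_0$. Take a rational $b>\varphi(0)$ and apply Lemma~\ref{mono} on a smooth model, with $N=S+b\X_0$, $G=b\X_0-P$ and $k=n-\nu$. It gives $(M+P+uH)^{n+1}\ge(1+u)^{n-\nu}(M+P)^{n+1}$ for $u>0$. Differentiating at $u=0$,
$$(n+1)H\cdot(M+P)^n\ge(n-\nu)(M+P)^{n+1}.$$
Since $(M+P)^{n+1}\le(n+1)V\varphi(0)$, the first term is at least $-\eta V\varphi(0)$.

For the second term, put $q_j=Q\cdot M^j\cdot\LL^{n-j}\ge0$. Along $Q$ we have $\LL=M-Q$. So $q_j-q_{j-1}=Q^2\cdot M^{j-1}\cdot\LL^{n-j}\le0$ by Zariski's lemma. Also $(M-Q)^{n+1}=-\sum_{j=0}^nq_j\le0$, and since $M-H$ is nef,
$$H\cdot(M-Q)^n=-\sum_{j=0}^{n-1}Q\cdot H\cdot M^j\cdot\LL^{n-1-j}\ge-\sum_{j=1}^nq_j\ge-nq_0.$$
As $q_0=V\int(-\varphi)_+d\mu$, this proves \eqref{cut}. It extends to real $\lambda$ by continuity.

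\smallskip
{\bf Step 2.} Put $\rho=\eta^{1/(n+1)}$, and let $\lambda$ be the minimum of $\varphi+\rho\tau_M$ on ${\rm Supp}\,\mu\cup\{0\}$. Then $\int(\lambda-\varphi)_+d\mu\le\rho I$.

If $\lambda<\varphi(0)$, the minimum is attained at some $v\ne0$. We have $\chi/m\le\varphi(0)$ and $\chi/m\le\varphi(v)+v/m$. So \eqref{quant} gives
$$E(\varphi)\le\varphi(0)-\rho^n(\varphi(0)-\lambda).$$
On the other hand, \eqref{conc} with $\varphi'=0$ gives $E(\varphi)\ge\int\varphi\,d\mu\ge\varphi(0)-I$. Thus $\varphi(0)-\lambda\le\rho^{-n}I$ in every case. Now \eqref{cut} yields $J_H(\varphi)\ge-(\eta\rho^{-n}+n\rho)I=-\theta I$.
\end{proof}

For a $\Z$-valued $w\in\Sk$, let $\varphi_w$ be the test configuration of $(X,M)$ with $\chi=w$, given by Lemma~\ref{fg}. Its central fiber is reduced, its measure is $\delta_w$, and $E(\varphi_w)=J_M(\varphi_w)=\sigma_M(w)$.

\begin{Cor}\label{lim}
We have $\lim_{\epsilon\to0}\FF(\varphi_w)=w(S)-\sigma_\infty(w)$.
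\end{Cor}

\begin{proof}
We must show that $J_H(\varphi_w)\to0$, and Proposition~\ref{key} gives the lower bound. Since $\varphi_w\ge0$, the class $\LL$ is nef. For $u>0$, the class $\LL+uH$ defines a test configuration of $(X,M+uH)$ with the same function $\varphi_w$. By \eqref{chi} its energy is at most $\sigma_{M+uH}(w)$. Expanding $(\LL+uH)^{n+1}$ gives
$$u\,\frac{H\cdot\LL^n}V\le\frac{(M+uH)^n}V\,\sigma_{M+uH}(w)-\sigma_M(w).$$
As $\epsilon\to0$ the right side tends to $((1+u)^{n-\nu}-1)\sigma_\infty(w)$. Letting $u\to0$, we get $\limsup V^{-1}H\cdot\LL^n\le(n-\nu)\sigma_\infty(w)=\lim\kappa_HE(\varphi_w)$.
\end{proof}

\subsection{Reduction to the skeleton and the criterion}

\begin{Prop}\label{red}
There is $\beta_0>0$, independent of $\epsilon\le1$, with the following property. For every test configuration $\varphi$ there is a skeletal one $\varphi'$, with ${\rm Supp}\,\mu_{\varphi'}\subset r({\rm Supp}\,\mu_\varphi)$, such that
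$$\DF_\beta(\varphi)\ge\frac12\int A\,d\mu_\varphi+\beta\,\FF(\varphi')\qquad\text{for }0<\beta\le\beta_0.$$
\end{Prop}

\begin{proof}
Let $v_i$ be the points of ${\rm Supp}\,\mu_\varphi$. Apply Lemma~\ref{fg} to $w_i=r(v_i)$ and $a_i=\varphi(w_i)$ to get $\varphi'$. By \eqref{chi}, $\varphi'\ge\varphi$ and $\varphi'(w_i)=\varphi(w_i)$. By \eqref{chi} and Lemma~\ref{izumi},
$$\varphi'(v_i)\le\varphi'(w_i)=\varphi(w_i)\le\varphi(v_i)+CA(v_i).$$
So \eqref{conc} gives $E(\varphi')-E(\varphi)\le C\int A\,d\mu_\varphi$.

If $\mathcal S$ is the closure of $S\times\G_m$, then $\FF(\varphi)=\kappa_SE(\varphi)-V^{-1}\mathcal S\cdot\LL^n$. Here $0\le\kappa_S\le n$. Moreover $\mathcal S\cdot\LL^n\le\mathcal S\cdot\LL'^n$, because $\LL'-\LL$ is effective and vertical and both classes are relatively nef. Hence $\FF(\varphi)\ge\FF(\varphi')-nC\int A\,d\mu_\varphi$. By \eqref{DF} we can take $\beta_0=\min\{1,1/(2nC)\}$.
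\end{proof}

\begin{Thm}\label{crit}
Let $S$ be nef, and write $\mathcal P_{\beta,t}=((X,D-\beta S),L+tS)$.
\begin{enumerate}
\item For $0<\beta\le\beta_0$ and $t\ge1$, the pair $\mathcal P_{\beta,t}$ is K-polystable if and only if $\FF\ge0$ on skeletal test configurations with reduced central fiber, with equality only for products. In particular, this does not depend on $\beta$.
\item Suppose that $\sigma_\infty(w)<w(S)$ for all $w\in\Sk\setminus\ft$. Then there is $t_0$ such that, for $0<\beta\le\beta_0$ and $t\ge t_0$, the pair $\mathcal P_{\beta,t}$ is K-polystable if and only if $((X,D),L)$ is balanced.
\item Suppose that $\sigma_\infty(w)>w(S)$ for some $w\in\Sk$. Then there is $t_0$ such that $\mathcal P_{\beta,t}$ is K-unstable for all $0<\beta\le1$ and $t\ge t_0$.
\end{enumerate}
\end{Thm}

\begin{proof}
Proof of (1): Necessity is clear from \eqref{DF}. Conversely, the condition gives $\FF\ge0$ on all skeletal test configurations, by base change. So $\DF_\beta\ge0$ by Proposition~\ref{red}. If $\DF_\beta(\varphi)=0$, the same proposition shows that $\varphi$ is skeletal. Then \eqref{DF} shows that $\FF(\varphi)=0$ and that the central fiber is reduced, so $\varphi$ is a product.

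\smallskip
Proof of (3): By continuity and scaling we may take $w$ to be $\Z$-valued. Then $\DF_\beta(\varphi_w)=\beta\FF(\varphi_w)<0$ for small $\epsilon$, by Corollary~\ref{lim}.

\smallskip
Proof of (2): The Futaki invariant of $\xi\in\Lambda$ for $\mathcal P_{\beta,t}$ is $\beta\FF(\varphi_{\wt_\xi})$, and $\FF(\varphi_{\wt_\xi})$ is a rational function of $t$. So an unbalanced pair is K-unstable for all large $t$. Suppose now that the pair is balanced, and put $g(w)=w(S)-\sigma_\infty(w)$. By Corollary~\ref{lim} and continuity, $g$ vanishes on $\ft$. It is positive elsewhere by assumption. We verify the condition in (1) for a skeletal $\varphi$ with reduced central fiber, writing $\mu=\mu_\varphi$.

\smallskip
{\bf Step 1.} The test configuration is $\T$-equivariant by \eqref{chi}, so we may twist its $\G_m$-action by any $\xi\in\Lambda$. This changes neither $\DF_0$ nor $\DF_\beta$, as the Futaki characters vanish. So $\varphi$ stays skeletal and $\FF(\varphi)$ is unchanged. The twist translates the measure $\pi_*\mu$ on $\Lambda$ by $\pm\xi$. We may therefore assume that $0$ is a median of every coordinate $\pi_j$. Then there are functions $s_j\colon{\rm Supp}\,\mu\to[-1,1]$ with
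$$s_j\pi_j=|\pi_j|,\qquad\int s_j\,d\mu=0.$$
We write $s=(s_j)$ and $|\pi|=\sum|\pi_j|$.

\smallskip
{\bf Step 2.} We claim that there are $\gamma_0,C_0>0$, independent of $\epsilon$ and $\varphi$, such that
\begin{equation}\label{gain}
J_M(\varphi)\le\int\bigl(\sigma_M(w)-\gamma|\pi(w)|+\gamma C_0\,d(w,\ft)\bigr)\,d\mu(w)
\end{equation}
for $0<\gamma\le\gamma_0$. Let $R_m=\bigoplus R_{m,\alpha}$ be the weight decomposition, and let $\EE$ denote the average over $\alpha$ weighted by $\dim R_{m,\alpha}$. Put $y=(\alpha-\EE\alpha)/m$, and let $q$ be the covariance matrix of $y$.

Since $|\langle y,\xi\rangle|\le\tau_M(\wt_\xi)$, we have $|y|\le C$. For $\xi\in\Lambda$, the limit of $q(\xi,\xi)$ as $m\to\infty$ is at least $c\,\tau_M(\wt_\xi)^2$, by \eqref{quant} with $\rho=1/3$. Also $\tau_M(\wt_\xi)\ge\wt_\xi(S)\ge c|\xi|$, because $|\pi(w)|\le Cw(S)$. Hence $y^*=q^{-1}y\in\Lambda_\R$ satisfies $|y^*|\le C$, once $m$ is large in terms of $\epsilon$.

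Let $\sigma_\alpha(w)$ and $e_\alpha$ be the means of the jumping numbers of $w/m$ and $\chi/m$ on $R_{m,\alpha}$. The first is a maximum over bases, so it is $C$-Lipschitz in $w$ by Lemma~\ref{izumi}. For $w=\wt_\xi$ it equals $\langle y,\xi\rangle$ plus a constant independent of $\alpha$. Thus $\EE[\sigma_\alpha(w)y^*]$ is $C$-Lipschitz and agrees with the Lipschitz map $\pi$ on $\ft$. It follows that
$$\bigl|\EE[\sigma_\alpha(w)y^*]-\pi(w)\bigr|\le C_0\,d(w,\ft).$$

By \eqref{chi}, $e_\alpha\le\sigma_\alpha(w)+\varphi(w)$. Multiply this by $1-\gamma\langle s(w),y^*\rangle$. This factor is nonnegative for $\gamma\le\gamma_0$, and has average $1$ both in $\alpha$ and in $w$. Averaging in both variables gives
$$\EE e_\alpha-\int\varphi\,d\mu\le\int\bigl(\EE\sigma_\alpha(w)-\gamma|\pi(w)|+\gamma C_0\,d(w,\ft)\bigr)\,d\mu(w).$$
Letting $m\to\infty$ proves \eqref{gain}.

\smallskip
{\bf Step 3.} On the compact set $\{w(S)=1\}$, the function $|\pi|-C_0d(\cdot,\ft)$ is positive on a neighborhood of $\ft$, and $g$ has a positive minimum outside this neighborhood. So we can fix $\gamma\le\gamma_0$ and $c>0$ with
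$$g(w)+\gamma|\pi(w)|-\gamma C_0\,d(w,\ft)\ge2c\,w(S)\qquad(w\in\Sk).$$
Recall that $\sigma_M\to\sigma_\infty$ uniformly on $\{w(S)=1\}$, that $\tau_M(w)\le Cw(S)$ and that $\theta\to0$. Proposition~\ref{key} and \eqref{gain} therefore give
$$\FF(\varphi)\ge c\int w(S)\,d\mu(w)$$
for all $\epsilon$ below a bound independent of $\varphi$. If $\FF(\varphi)=0$, then $\mu=\delta_0$. So the twisted test configuration is trivial, and the original one is a product.
\end{proof}

\section{Testing the conditions}

Here is the full form of our main result.

\begin{Thm}\label{main}
Let $((X,D),L)$ be a polarized dlt log Calabi-Yau pair of dimension $n$, with an arbitrary ample $L$.
\begin{enumerate}
\item\label{m1} If $(X,D)$ is plt, then $((X,D),L)$ is weakly open K-polystable. If $S$ is disconnected, then $\T\simeq\G_m$.
\end{enumerate}
In the remaining items, $S$ is nef of numerical dimension $\nu$.
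\begin{enumerate}
\setcounter{enumi}{1}
\item\label{m2} If $S$ is disconnected and Cartier, there are a klt Calabi-Yau pair $(Z,B_Z)$ and a line bundle $N\equiv0$ on $Z$ such that $X\simeq\PP_Z(\OO\oplus N)$, $S$ is the sum of the two natural sections, and $B$ is the pullback of $B_Z$.
\item\label{m3} If $(X,D)$ is plt, then $((X,D),L)$ is strongly open K-polystable.
\item\label{m4} If $\nu=1$, then $((X,D),L)$ is strongly open K-polystable.
\item\label{m5} If $\Sk=\ft$, as for toric pairs and for toric bundles compactifying semi-abelian varieties, then $((X,D),L)$ is strongly open K-polystable if and only if it is balanced.
\item\label{m6} If $\nu=n$, the following are equivalent:
\begin{enumerate}
\item $((X,D),L)$ is strongly open K-polystable;
\item it is open K-polystable;
\item it is balanced, and $((X,D),L+tS)$ is weakly open K-polystable for all $t\gg0$.
\end{enumerate}
\item\label{m7} For all $2\le\nu\le n-1$ there is a pair $(X,D)$, with $X$ smooth and $\T$ trivial, such that for every $L$ the triple $((X,D),L)$ is open K-polystable but not strongly open K-polystable.
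\end{enumerate}
\end{Thm}

\begin{Rem}
Item \eqref{m2} is the algebraic assertion of \cite[Conjecture 3.6]{Oda} for Cartier $S$, with stability weakened to nefness. The Cartier assumption is needed. Let $E$ be an elliptic curve, and take the quotient of $(\PP^1\times E,\{0,\infty\}\times E)$ by $(z,p)\mapsto(-z,-p)$. This plt pair has nef disconnected boundary, so it is strongly open K-polystable by \eqref{m3}. It has eight nodes, so it is not a $\PP^1$-bundle over a curve. For $\G_m$-actions on conic fibrations, related to \eqref{m1}, see \cite{Mor}.
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{main}]
We treat the items in turn. We use that, if $S$ is disconnected, then $(X,D)$ is plt and $S$ has exactly two irreducible components $S_1,S_2$ \cite[Proposition 4.37]{Kol}.

\medskip
Proof of \eqref{m1}: Suppose first that $S$ is irreducible. Then $\Sk=\R_{\ge0}\ord_S$, and $\tau_{L+uS}(v)=\tau_L(v)+uv(S)$ for $v\in\Sk$. By Lemma~\ref{slope} with $w=0$, every plt type test configuration with $\DF_0=0$ is trivial.

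Now let $S=S_1\sqcup S_2$, so that $\Sk$ consists of two rays. It suffices to prove that $\T$ is nontrivial. Indeed, then $\T\simeq\G_m$ and $\ft=\Sk$, and a $\Z$-valued $v\in\ft$ is the valuation of the product test configuration given by $\pi(v)\in\Lambda$.

Let $m>0$ be minimal with $m(K_X+D)\sim0$. Let $\omega$ be an $m$-th root of the $m$-canonical form with divisor $-mD$, defined on an equivariant resolution $W$ of the corresponding cyclic cover. The Galois group acts on $\omega$ by a character $\varrho$. The form $\omega$ has simple poles along the divisors dominating $S_1$ or $S_2$, and no other poles. Write its polar divisor as $\Sigma=\Sigma_1\sqcup\Sigma_2$ and consider
$$H^0(K_W+\Sigma)\to H^0(K_{\Sigma_1})\oplus H^0(K_{\Sigma_2})\to H^1(K_W).$$
The $\varrho$-part of the first space consists of forms $f\omega$ with $f$ regular on $X$, so it has dimension $1$. The $\varrho$-part of the second contains the two residues of $\omega$. Hence the $\varrho$-part of $H^{n,1}(W)$ is nonzero. By the hard Lefschetz theorem for an invariant ample class, there is a holomorphic $(n-1)$-form $\psi\ne0$ of character $\varrho$.

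The rational vector field $\zeta$ defined by $\iota_\zeta\omega=\psi$ is Galois invariant, so it descends to $X$. Take coordinates $x,y_2,\dots,y_n$ at a general point of a prime divisor $\{x=0\}$ with coefficient $b\in[0,1]$ in $D$. There $\omega$ is a unit times $x^{-b}dx\wedge dy$, and the holomorphy of $\psi$ on the cover gives
$$\ord_x\zeta(x)\ge b,\qquad\ord_x\zeta(y_j)>b-1.$$
So $\zeta$ is regular, is tangent to $D$, and vanishes along $S$. The Zariski closure of its flow is a nontrivial connected subgroup of ${\rm Aut}(X,D)$. It has a fixed point, so it is linear.

\medskip
Proof of \eqref{m2}: We do not use the Cartier assumption at first. The divisors $S_1,S_2$ are nef and disjoint, so they are numerically proportional by the Hodge index theorem. In particular $S|_S\equiv0$. Let $f\colon X\to Z$ contract an extremal ray which is negative for $K_X+B\equiv-S$. Each $S_i$ is $f$-ample and finite over $Z$. So every nontrivial fiber is a curve which meets both $S_1$ and $S_2$. By the connectedness theorem \cite[Theorem 5.48]{KM}, $f$ is not birational. Its general fiber $\Gamma\simeq\PP^1$ has $D\cdot\Gamma=2$. Therefore $S_i\cdot\Gamma=1$, $B\cdot\Gamma=0$ and
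\begin{equation}\label{equal}
S_1\equiv S_2.
\end{equation}

If $S$ is Cartier, then $\OO(S_1-S_2)=f^*N$ with $N\equiv0$, by the contraction theorem. The equations of $S_1$ and $S_2$ give a surjection $f^*(\OO\oplus N)\to\OO(S_1)$. The induced morphism $X\to\PP_Z(\OO\oplus N)$ is finite and birational, hence an isomorphism. The divisor $B$ is vertical, so $B=f^*B_Z$. The pair $(Z,B_Z)$ is klt and Calabi-Yau by adjunction to $S_1$.

\medskip
Proof of \eqref{m3}: By \eqref{m1} it remains to apply Theorem~\ref{crit} (2). If $S$ is irreducible, then $\T$ is trivial, since $\Sk$ is a single ray. Moreover
$$V\sigma_M(\ord_S)=\int_0^1((1-x)S+\epsilon L)^n\,dx+O(\epsilon^{n+1}),$$
so $\sigma_\infty(\ord_S)=1/(\nu+1)<1$.

If $S$ is disconnected, then $\Sk=\ft$, and we must check that the pair is balanced. The valuations $\ord_{S_1},\ord_{S_2}$ correspond to the two generators of $\Lambda$, so their Futaki invariants are opposite. On a product test configuration, differentiating the energy of $\LL+u\mathcal S$ shows that these invariants are
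$$\FF(\varphi_{\ord_{S_i}})=1-\frac d{du}\Big|_{u=0}\sigma_{M+uS}(\ord_{S_i}).$$
They are equal by \eqref{equal}, so both vanish.

\medskip
Proof of \eqref{m4}: By \eqref{m3} we may assume that $S$ is connected. We claim that there is a constant $C$, independent of $t$, such that every effective $G\sim_\Q L+tS$ satisfies, for some $a\ge0$,
\begin{equation}\label{harnack}
G\ge aS\qquad\text{and}\qquad w(G)\le(a+C)\,w(S)\quad(w\in\Sk).
\end{equation}
The argument follows that for Izumi's inequality (cf.\ \cite{BFJ}). Let $E_i$ be the components of the pullback of $S$ to $Y$. Their union is connected, and $S\cdot E_i\cdot H_Y^{n-2}=0$ because $S$ is nef and $\nu=1$. On $Y$ write $G=aS+\sum g_iE_i+G'$, where $\min g_i=0$ and $G'\ge0$ contains no $E_i$. Then
$$\Bigl(G'+\sum_{j\ne i}g_jE_j\Bigr)\cdot E_i\cdot H_Y^{n-2}=(L-g_iE_i)\cdot E_i\cdot H_Y^{n-2}.$$
A bound on $g_i$ thus bounds $g_j$ for every $E_j$ meeting $E_i$. So all $g_i$ are bounded, and hence so are the degrees of the divisors $G'|_{E_i}$. This bounds the multiplicity of $G'$ at every point of $\bigcup E_i$. Since $w$ is monomial with weights at most $w(S)$, the claim follows.

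We have $\tau_{L+tS}(w)\ge tw(S)$, and by \eqref{harnack} any $G$ with $w(G)\ge tw(S)>0$ contains $(t-C)S$. So $\tau_{L+tS}(w)-tw(S)$ is constant for $t\ge C$. By Lemma~\ref{slope}, for $t>C$ no nontrivial plt type test configuration has $\DF_0=0$. In particular $\T$ is trivial.

If $w(S)=1$, then \eqref{harnack} also gives
$$\vol(L+tS-xw)\le\vol(L+(t+C-x)S).$$
As $(L+yS)^n$ is affine and strictly increasing in $y$, we get $\sigma_{L+tS}(w)\le t/2+O(1)$. Hence $\sigma_\infty(w)\le1/2$, and Theorem~\ref{crit} (2) applies.

\medskip
Proof of \eqref{m5}: Every $\Z$-valued point of $\ft$ gives a product test configuration, so the weak condition holds. The hypothesis of Theorem~\ref{crit} (2) is empty.

\medskip
Proof of \eqref{m6}: Clearly (a) implies (b). If (b) holds, the Futaki character vanishes for infinitely many $t$, hence for all $t$, and (c) follows. Assume (c).

By the base point free theorem, $S$ is the pullback of an ample divisor $\bar S\sim_\Q-(K_{\bar X}+\bar B)$ under a crepant birational morphism $(X,B)\to(\bar X,\bar B)$ onto a klt log Fano pair. By the continuity of volumes, $\sigma_\infty=\sigma_{\bar S}$ on $\Sk$.

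\smallskip
{\bf Step 1.} We show that
\begin{equation}\label{star}
w(f)\le0\quad\text{for all }w\in\Sk\text{ and all }0\ne f\in\OO(X^o)^{\T}.
\end{equation}
Suppose that $f$ violates this, and choose $m$ with $G=\bar S+\frac1m\dv f\ge0$. Take a log resolution of $(\bar X,\bar B+\bar S+G)$ on which $\bar S\sim_\Q\Gamma+\sum e_iE_i$. Here $\Gamma$ is a general effective ample $\Q$-divisor, all $e_i>0$, and $\sum E_i$ is a simple normal crossing divisor containing the exceptional divisors and the strict transforms. Let $G_1$ be the image of $\Gamma+\sum e_iE_i$, and let $G'=(1-\gamma')G+\gamma'G_1$.

Among the $E_i$ with $A(E_i)=0$, the maximum of $\ord_{E_i}G/\ord_{E_i}\bar S$ exceeds $1$. So, for small $\gamma'>0$ and general $e_i$, the corresponding maximum $1/a$ for $G'$ exceeds $1$ and is attained at a single divisor $E$, which has $\ord_Ef>0$. For small $\gamma>0$, the pair
$$\bigl(\bar X,\ \bar B+(1-\gamma)\bar S+\gamma aG'\bigr)$$
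is then log canonical, with $E$ as its only log canonical place. The divisor added to $\bar B$ is $\Q$-linearly equivalent to $-\lambda(K_{\bar X}+\bar B)$ with $\lambda=1-\gamma+\gamma a<1$. By a theorem of Zhuang \cite[Theorem 4.12]{XuS}, any divisor with these properties is special. That is, $\ord_E$ is the valuation of a test configuration $\bar\X$ with $(\bar\X,\bar{\mathcal B}+\bar\X_0)$ plt and $-(K_{\bar\X}+\bar{\mathcal B})$ ample over $\A^1$.

We lift it to $X$. The products with $\G_m$ of the exceptional divisors of $X\to\bar X$ have log discrepancy at most $1$ for the klt pair $(\bar\X,\bar{\mathcal B})$. By \cite{BCHM} we can extract exactly these divisors, and then pass to the ample model $\X\to\bar\X$ of the closure of $L\times\G_m$. This model is $\G_m$-equivariant and is $X\times\G_m$ away from the central fiber. It is crepant over $\bar\X$, with no exceptional divisor in $\X_0$. So it is of plt type, and it carries an ample extension of $L+tS$ for all $t\gg0$.

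It has $\DF_0=A(E)=0$. It is not a product, since $\ord_Ef>0$ while $\wt_\xi(f)=0$ for all $\xi$. This contradicts (c).

\smallskip
{\bf Step 2.} Let $w\in\Sk\setminus\ft$. For $\xi\ne0$ we have $\wt_\xi(\bar S)>0$, so $\wt_\xi$ is negative on some element of $\OO(X^o)$. Hence every rational character $\alpha$ has a positive multiple which is a weight of $\OO(X^o)$. Put
$$h(\alpha)=\sup\{w(f)/k\mid k\ge1,\ 0\ne f\in\OO(X^o)\text{ of weight }k\alpha\}.$$
This function is superadditive and positively homogeneous. By \eqref{star}, $h(0)=0$, so $h$ is finite. By the Hahn-Banach theorem there is $\xi\in\Lambda_\R$ with $h(\alpha)+\langle\alpha,\xi\rangle\le0$ for all $\alpha$.

The twisted valuation $w_\xi(\sum f_\alpha)=\min(w(f_\alpha)+\langle\alpha,\xi\rangle)$ is thus nonpositive on $\OO(X^o)\setminus\{0\}$. It is nontrivial because $w\notin\ft$. Therefore
$$\sigma_{\bar S}(w_\xi)<\tau_{\bar S}(w_\xi)\le w_\xi(\bar S)\le A_B(w_\xi).$$
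On a log Fano pair, twisting by $\xi$ changes $A_B-\sigma_{\bar S}$ by the Futaki invariant $(A_B-\sigma_{\bar S})(\wt_\xi)$; see \cite[\S3]{Li}. This invariant vanishes by Corollary~\ref{lim}, since the pair is balanced. So $\sigma_\infty(w)<A_B(w)=w(S)$, and Theorem~\ref{crit} (2) gives (a).

\medskip
Proof of \eqref{m7}: The idea is to take a Calabi-Yau fibration over an unstable base, whose fibers degenerate along the destabilizing divisor.

\smallskip
{\bf Step 1: construction.} Let $\mathbb F_2$ be the toric surface with rays $e_1,\pm e_2,-e_1-2e_2$. Take its product with $n-2$ copies of $\PP^1$, with rays $\pm e_3,\dots,\pm e_n$, and let $X$ be the blow-up which adds the ray $e_1+e_3$. Denote the torus coordinates by $x,y,z,u_4,\dots,u_n$ and the toric boundary by $\partial X$. Put $g=1+z+x/z$ and
\begin{multline*}
D=\partial X+\tfrac12\dv g+\tfrac14\dv(1+y)\\
+\tfrac12\sum_{4\le i\le\nu+1}\dv(1+u_i)+\tfrac12\sum_{i>\nu+1}\dv(u_i+u_i^{-1}).
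\end{multline*}
The divisors of the rays $e_1,e_1+e_3,e_2,e_4,\dots,e_{\nu+1}$ have coefficient $1$ in $D$. That of $-e_1-2e_2$ has coefficient $0$, that of $-e_2$ has coefficient $3/4$, and the other toric divisors have coefficient $1/2$.

In the coordinates $(z,x/z),y,u_4,\dots,u_n$, the same formula defines a log smooth pair on $\PP^2\times(\PP^1)^{n-2}$, which is crepant birational to $(X,D)$. It follows that $(X,D)$ is log canonical, and that its log canonical places form the smooth cone spanned by the rays of coefficient $1$. No stratum of $S$ lies in ${\rm Supp}\,B$, so $(X,D)$ is dlt.

Let $\ell$ be the fiber $\{x=0\}$ of $\mathbb F_2$, and let $\Sigma$ be the toric section with $\Sigma^2=2$. Then $S$ is the pullback of the ample divisor $\ell+\Sigma+\sum_{4\le i\le\nu+1}\{u_i=0\}$ on $\mathbb F_2\times(\PP^1)^{\nu-2}$. So $S$ is nef of numerical dimension $\nu$.

\smallskip
{\bf Step 2: instability.} Let $w$ be the valuation of the ray $e_1$, so that $w(S)=w(\ell)=1$. We bound $\vol(M-aw)$ from below using the positive part of $\Sigma+(1-a)\ell$ on $\mathbb F_2$. The square of this positive part is $4-2a$ for $0\le a\le1$, and $(3-a)^2/2$ for $1\le a\le3$. Hence
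$$\sigma_\infty(w)\ge\frac14\Bigl(\int_0^1(4-2a)\,da+\int_1^3\frac{(3-a)^2}2\,da\Bigr)=\frac{13}{12}>1.$$
By Theorem~\ref{crit} (3), the triple is not strongly open K-polystable.

\smallskip
{\bf Step 3: plt type forces $v(\ell)=0$.} Let $k_0$ be the degree of $L$ on a general $z$-line, and suppose that $\epsilon k_0\le1/2$. Let $v$ be the valuation of a plt type test configuration of $(X,M)$, and assume for a contradiction that $v(\ell)>0$, that is, $v(x)>0$.

Put $K=\C(x,y,u_4,\dots,u_n)$ and $b=v(z)$. For $a\in\Q$ define a divisorial valuation by
$$v_a\Bigl(\sum f_kz^k\Bigr)=\min_k\,(v(f_k)+ka)\qquad(f_k\in K).$$
Write the invariant volume form of the torus as $h\,\omega_K\wedge d\log z$, where $h\in K$ and $\omega_K$ is a wedge product of forms $d\log t_i$, $t_i\in K$, with a simple pole along $v|_K$. Then $A_{X,\partial X}(v_a)=v(h)$ for all $a$. Set $\delta=A_{X,\partial X}(v)-v(h)$. The form $\omega_K\wedge d\log f$ has at most a simple pole along $v$, so
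$$v(z\partial_zf)\ge v(f)-\delta$$
for all $f$. In particular $\delta\ge0$. As in Lemma~\ref{izumi}, if the $z$-degrees of $f\in K[z^{\pm1}]$ lie in an interval of length $k$, then
\begin{equation}\label{zdeg}
v_b(f)\le v(f)\le v_b(f)+k\delta.
\end{equation}

For $g$ we have the better bound $v(g)\le v_b(g)+\delta$. Indeed, $v(g)>v_b(g)$ forces $b=0$ or $b=v(x)$, and then $v_b(g)=0=v(z\partial_zg)$. Since $S$ and the other functions defining $D$ come from $K$, we obtain
\begin{equation}\label{AB}
A_B(v)-A_B(v_a)\ge\tfrac12\bigl(\delta+v_a(g)-v_b(g)\bigr).
\end{equation}

We now represent $L$ by a toric divisor. For $u\ge-1$, the space $H^0(m(M+uS))$ is graded by the $z$-degree. The degrees span an interval of length $m\epsilon k_0$, which does not depend on $u$.

Suppose that $\delta>0$, and take $w=v_b\ne v$. It agrees with $v$ on toric divisors, so \eqref{zdeg} gives $0\le\Phi_{v,w}(M+uS)\le\epsilon k_0\delta$ for $u\ge-1$. By concavity, the slope at $u=0$ is at most $\epsilon k_0\delta\le\delta/2$. By \eqref{AB}, this contradicts Lemma~\ref{slope}.

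Suppose that $\delta=0$, so that $v=v_b$. Take $w=v_a$ with $0\le a\le v(x)$ and $a\ne b$. Then $v_a(g)=0\ge v_b(g)$, so $A_B(v)\ge A_B(w)$. The supremum $\Phi_{v,w}(M+uS)$ is attained by a monomial of extreme $z$-degree, and $v(S)=w(S)$. So it does not depend on $u$, which again contradicts Lemma~\ref{slope}.

\smallskip
{\bf Step 4: open K-polystability.} Let $0\ne w\in\Sk$ satisfy $w(\ell)=0$. It is a nonnegative combination of $e_2,e_4,\dots,e_{\nu+1}$, so the opposite toric valuation vanishes on $S$. Computing widths of moment polytopes, we find
$$\tau_{M+uS}(w)=(1+u)\,w(S)+\epsilon\,\tau_L(w).$$
By Lemma~\ref{slope} for the pair $(w,0)$, and by Step 3, no nontrivial plt type test configuration has $\DF_0=0$ when $\epsilon$ is small. This is the weak condition, and it shows that $\T$ is trivial.

The same formula and $\sigma_M\le\frac n{n+1}\tau_M$ give $\sigma_M(w)+\theta\tau_M(w)<w(S)$ for all these $w$, once $\epsilon$ is small. By Proposition~\ref{key}, a test configuration with measure $\delta_w$ then has $\FF>0$.

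Finally, let $\varphi$ be any plt type test configuration, with valuation $v\ne0$. By Step 3, $r(v)(\ell)=0$. Proposition~\ref{red} gives $\DF_\beta(\varphi)\ge\frac12A(v)+\beta\FF(\varphi')$ for $\beta\le\beta_0$, where $\mu_{\varphi'}=\delta_{r(v)}$. Both terms are nonnegative. The second is positive if $r(v)\ne0$, and the first is positive otherwise. This completes the proof.
\end{proof}

For surfaces there is no intermediate numerical dimension, so \eqref{m4} and \eqref{m6} give the following.

\begin{Cor}
For every polarized dlt log Calabi-Yau surface with $S$ nef, the conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem~\ref{main} \eqref{m6} are equivalent.
\end{Cor}

We end with two examples, which concern the conventions of Remark~\ref{conv}.

\begin{Ex}\label{res}
Let $X$ be the blow-up of $\PP^2$ at three smooth points on each side of a triangle, and let $D$ be the strict transform of the triangle. Then $D$ is nef and $\nu=1$, so $((X,D),L)$ is strongly open K-polystable for every $L$. If the nine points are cut out by a smooth cubic, $X$ is a rational elliptic surface. For very general points $D$ is not semiample.

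This is a cluster log surface in the sense of \cite{Oda}, and it is weakly open K-polystable for $L+tD$ with $t\gg0$. On the other hand, following \cite{Oda}, take a nontrivial toric product test configuration of $\PP^2$ and blow up successively the orbit closures of the nine points. The result is a test configuration of $X$ for some $L$, with smooth central fiber and $\DF_0=0$. It is not a product, as $\T$ is trivial. So the weak condition depends on $L$ and not only on $L|_{X^o}$. Accordingly, the instability in \cite[Theorem 3.1 (8)]{Oda} holds here for some polarizations but not for all, and we have not used the independence asserted in \cite[Proposition 2.8]{Oda}.
\end{Ex}

\begin{Ex}
For $2\le\nu\le n-2$, the implication from (c) to (a) also fails for reduced $D$. Take $X$ and $S$ as in the proof of \eqref{m7}. Let $g'$ be a general linear combination of $1$, $z$, $x/z$, $y$, all $u_i$, and the $u_i^{-1}$ with $i>\nu+1$. A toric valuation $w$ has log discrepancy $-w(g')/2$ for $\partial X+\frac12\dv g'$. So this boundary is dlt, with the same $S$ and $\Sk$ as before, and its other nonzero coefficients are $1/2$.

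Let $p\colon X'\to X$ be the double cover defined by $\sqrt{g'}$. Then $(X',p^*S)$ is a dlt Calabi-Yau pair with reduced boundary. As $g'$ is not a square on the minimal stratum of $S$, each point of $\Sk$ has a unique extension to $X'$. Taking norms of sections shows that $\Phi_{v,w}$ is unchanged by pullback for $v,w\in\Sk$. The case $\delta=0$ of Step 3 and the first paragraph of Step 4 then prove (c) for $p^*L$. The volume bound of Step 2 shows that (a) fails.
\end{Ex}

\end{document}
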